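\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SC}{\textsc{Spanning Circuit}}
\newcommand{\ps}{\mathcal{P}}

\title{Fixed-Parameter Tractability of Spanning Circuit in Gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SC{} problem asks whether $k$ given elements of a matroid lie in a common circuit. It is known to be fixed-parameter tractable on regular matroids, and polynomial-time solvable on binary matroids for $k=3$. In the oracle model it is intractable already for $k=3$.

We solve the problem for gammoids, a class that contains all transversal matroids and their duals. Given a gammoid represented by an $n$-vertex digraph, our randomized algorithm finds a circuit through $k$ prescribed elements in time $2^k n^{\Oh(1)}$. Within the same time it finds a circuit with at least $k$ different colors. For three elements we give a deterministic polynomial-time algorithm. These results cover every matrix whose non-zero entries are algebraically independent. The problem for arbitrary matrices remains open.

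The main tool is an identity in characteristic two. It shows that a Dreyfus--Wagner type recursion, run on the inverse of a symmetric matrix, sums only over trees that do not intersect themselves and whose removal leaves a suitable matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two elements of a matroid lie in a common circuit exactly when they belong to the same component, and this is easy to test. Much less is known about three or more elements. In \SC{} we are given a matroid $M$ and a set $T$ of $k$ elements, and we look for a circuit of $M$ that contains $T$. The complexity of this problem was considered by Khachiyan et al.~\cite{KBEGM} and by Gaven\v{c}iak, Kr\'al', and Oum~\cite{GKO}.

For graphic matroids, the task is to find a cycle through $k$ given edges. Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} solve it in randomized time $2^kn^{\Oh(1)}$. Fomin, Golovach, Lokshtanov, and Saurabh~\cite{FGLS} proved that \SC{} is fixed-parameter tractable (FPT) on regular matroids. The case $k=3$ is called the \emph{three-elements problem}, and Seymour~\cite{Seymour} solved it for binary matroids. Recently, Geelen, Gerards, and Whittle~\cite{GGW} showed that it requires exponentially many queries to a rank oracle. They expect a polynomial-time algorithm when the matroid is given by a matrix.

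The algorithms above all concern binary matroids. We consider gammoids, the matroids defined by disjoint paths in digraphs. Let $D$ be a digraph and let $E,Y\subseteq V(D)$. In the \emph{gammoid} represented by $(D,E,Y)$, a set $X\subseteq E$ is independent if there are $|X|$ vertex-disjoint directed paths from $X$ to $Y$. Gammoids form the smallest minor-closed class that contains the transversal matroids~\cite{IP,Oxley}. They include all uniform matroids, so no finite field represents all of them.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a gammoid $M$ represented by an $n$-vertex digraph and a set $T$ of $k$ elements, in time $2^kn^{\Oh(1)}$ either returns a circuit of $M$ containing $T$ or reports that there is none.
\end{theorem}

To the best of our knowledge, no polynomial-time algorithm was previously known for any fixed $k\ge3$, even on transversal matroids. The error is one-sided: a returned circuit is always correct, and if a solution exists, then one is returned with probability at least $1/2$.

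We derive Theorem~\ref{thm:main} from a more general statement, in which some elements have colors. Theorem~\ref{thm:main} is the case where the elements of $T$ have distinct colors and the other elements are uncolored.

\begin{theorem}\label{thm:colors}
There is a randomized algorithm that, given a gammoid $M$ represented by an $n$-vertex digraph, a coloring $\chi$ of some of its elements, and an integer $k$, in time $2^kn^{\Oh(1)}$ either returns a circuit of $M$ with at least $k$ different colors or reports that there is none.
\end{theorem}

Two limitations are unavoidable unless $\mathrm{NP}=\mathrm{RP}$. First, the dependence on $k$ cannot be polynomial, by Proposition~\ref{prop:hard}. Second, we cannot ask for a smallest solution, even for $k=1$, because finding a smallest circuit of a transversal matroid is NP-hard~\cite{McCormick}.

For three elements, randomness is not needed.

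\begin{theorem}\label{thm:three}
There is a deterministic polynomial-time algorithm that, given a gammoid $M$ represented by a digraph and a set $T$ of three elements, either returns a circuit of $M$ containing $T$ or reports that there is none.
\end{theorem}

These theorems settle the question of~\cite{GGW} only for gammoids that come with a digraph representation. We do not settle it for arbitrary matrices.

\subsection{Applications}

\noindent\emph{Sparse matrices.}
Suppose that the non-zero entries of a matrix are algebraically independent. Then its column matroid is the transversal matroid of its pattern of non-zero entries~\cite{Edmonds}. The same matroid is represented by every real matrix with this pattern, apart from those in a proper algebraic subset. For all such matrices, Theorem~\ref{thm:main} finds a minimal linearly dependent set of columns that contains $k$ given columns.

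\medskip\noindent\emph{Hall violators.}
The circuits of a transversal matroid are the inclusion-minimal sets on one side of a bipartite graph that violate Hall's condition. So we can find a minimal violator through $k$ given vertices in time $2^kn^{\Oh(1)}$.

\medskip\noindent\emph{Cocircuits and hyperplanes.}
The dual of a gammoid is a gammoid, and the standard construction of its digraph takes polynomial time~\cite{IP,Oxley}. Hence all three theorems hold for cocircuits. In particular, we can find a hyperplane that avoids $k$ given elements.

\medskip\noindent\emph{Paths in graphs.}
By the proof of Proposition~\ref{prop:hard}, Theorem~\ref{thm:main} includes the problem of finding an $(s,t)$-path through $k$ given edges of an undirected graph. Thus it extends the decision version of the result of~\cite{BHT}, with the same dependence on $k$.

\medskip\noindent\emph{Organization of the paper.}
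Section~\ref{sec:tech} describes the ideas of the proofs, and Section~\ref{sec:prelim} collects definitions and simple facts. Theorem~\ref{thm:colors} is proved in Section~\ref{sec:rand} and Theorem~\ref{thm:three} in Section~\ref{sec:det}. Section~\ref{sec:concl} lists open questions.

\section{Techniques and outline}\label{sec:tech}

We first replace the digraph by a bipartite graph $G$, whose vertices we call rows and columns. The elements of the matroid are among the columns. We show that $T$ lies in a circuit if and only if $G$ contains a tree $H$ with leaf set $T$ such that $H$ does not branch at any row, and $G-V(H)$ has a matching that covers a prescribed set of vertices.

The usual algorithms for Steiner trees handle neither condition. They build a tree from walks, and when two walks meet they shorten the solution. Here two walks that meet at a row create a forbidden branching. Moreover, the matching condition depends on the whole vertex set of $H$, whose size is not bounded in terms of $k$.

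We enforce both conditions algebraically. Let $Z$ be a symmetric matrix of variables that encodes $G$, in characteristic two, and let $W=Z^{-1}$. We sum over abstract cubic trees with $k$ leaves, placed in $G$ in all possible ways, where an edge placed between $u$ and $v$ has weight $W_{uv}$. A recursion over sets of leaves in the style of Dreyfus and Wagner~\cite{DW} evaluates this sum. Lemma~\ref{lem:key} states that, after multiplication by $\det Z$, the sum has exactly one term for each tree $H$ that we are looking for.

The proof uses two cancellations. The first exchanges two subtrees, and it removes all terms that use a branch vertex twice. The second writes the condition of being a tree as the parity of a number of orientations. Each orientation gives a minor of $W$, and such a minor is a sum over systems of vertex-disjoint paths.

Several ingredients come from earlier work. Cancellation by reversing a cycle was used by Bj\"orklund~\cite{Bjorklund} and by Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT}. Wahlstr\"om~\cite{Wahlstrom} expressed cycles through $k$ terminals as a sum of determinants over the orientations of the terminals, and our second cancellation extends his argument from cycles to trees. Counting disconnected objects an even number of times is also the principle of Cut\&Count~\cite{CutCount}. For colors we use the bijective labeling of~\cite{Bjorklund} with one variable per pair of a color and a label, as Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS} do for paths; see also~\cite{EKW}.

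\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and preliminary results}

We write $[k]=\{1,\dots,k\}$. A path may consist of a single vertex. For matroid terminology see~\cite{Oxley}.

\medskip\noindent\emph{Presentations.}
Let $G$ be a bipartite graph with a class $R$ of \emph{rows} and a class of \emph{columns}. A set of columns is \emph{matchable} if some matching covers it. The matchable sets are the independent sets of the \emph{transversal matroid} of $G$.

\begin{definition}
A \emph{normal presentation} of a matroid $M$ on $E$ is a bipartite graph $G$ with rows $R$ and columns $E\cup K$, where $E\cap K=\emptyset$, such that
\begin{itemize}
\item[(N1)] a set $X\subseteq E$ is independent in $M$ if and only if $X\cup K$ is matchable;
\item[(N2)] some matching covers $R$;
\item[(N3)] columns in $E$ have degree at most one, and columns in $K$ have degree at most three.
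\end{itemize}
\end{definition}

The next lemma is the correspondence of Ingleton and Piff~\cite{IP} between paths and matchings, with degree bounds added.

\begin{lemma}\label{lem:normal}
Given $(D,E,Y)$, a normal presentation of its gammoid can be computed in polynomial time.
\end{lemma}
\begin{proof}
Delete the loops of $D$. For each vertex $v$ with more than two out-neighbors, replace the arcs leaving $v$ by a binary out-tree from $v$ to these neighbors, with new inner vertices. A path starting in $E$ can reach the new vertices only through $v$, so the gammoid does not change. All out-degrees are now at most two.

Create a row $r_v$ for each vertex $v$. Make the column $e\in E$ adjacent to $r_e$. For each $v\notin Y$, create a column $c_v\in K$ adjacent to $r_v$ and to $r_u$ for each out-neighbor $u$ of $v$. Then (N3) holds.

Suppose that $X$ is linked to $Y$ by disjoint paths, each ending at its first vertex in $Y$. Match each $e\in X$ to $r_e$. Match $c_v$ to $r_u$ if $u$ follows $v$ on one of the paths, and to $r_v$ if $v$ is on no path. This matching covers $X\cup K$.

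Conversely, take a matching that covers $X\cup K$, and put $s(v)=u$ when $c_v$ is matched to $r_u$. The map $s$ is defined outside $Y$, is injective, and takes no value in $X$. Hence the sequences $e,s(e),s(s(e)),\dots$ for $e\in X$ have no repetitions and are pairwise disjoint. They are directed paths that end in $Y$. This proves (N1).

Finally, let $R_0$ be the set of rows covered by some maximum matching, and delete all other rows. By the Mendelsohn--Dulmage theorem~\cite{MD}, every matchable set is covered by a matching that also covers $R_0$. Such a matching covers no other row, so the deletion preserves the matchable sets. Now (N2) holds as well.
\end{proof}

\noindent\emph{Algebraic tools.}
We use two standard results.

\begin{lemma}[\cite{Schwartz,Zippel}]\label{lem:sz}
A non-zero polynomial of total degree at most $d$ over a finite field $\mathbb F$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$.
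\end{lemma}

\begin{lemma}[\cite{BHKK}]\label{lem:conv}
Let $f$ and $h$ map the subsets of $[k]$ to a commutative ring. The values $\sum_{L'\subseteq L}f(L')h(L\setminus L')$ for all $L\subseteq[k]$ can be computed with $\Oh(k^22^k)$ ring operations in total.
\end{lemma}

\subsection{Hardness}

\begin{proposition}\label{prop:hard}
If $k$ is part of the input, then \SC{} is NP-complete on transversal matroids.
\end{proposition}
\begin{proof}
Membership in NP is clear. Let $G_0$ be a graph with distinct vertices $s$ and $t$. Take its vertices as rows and its edges as columns, where an edge is adjacent to its two ends. Add columns $\ell_s$ and $\ell_t$ adjacent only to $s$ and to $t$, respectively.

Let $Q$ be a circuit containing $\ell_s$ and $\ell_t$. As a minimal Hall violator, $Q$ has $|Q|-1$ neighbors, each of them is adjacent to at least two columns of $Q$, and together with $Q$ they induce a connected graph. This graph has $2|Q|-2$ edges, so each of its rows has degree exactly two. Thus $Q\setminus\{\ell_s,\ell_t\}$ is the edge set of an $(s,t)$-path. Conversely, every $(s,t)$-path gives such a circuit.

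It remains to note that finding an $(s,t)$-path through given edges is NP-hard. Take an instance of \textsc{Hamiltonian Path}, replace each vertex by two adjacent twins, and prescribe the edge between them. Then add $s$ and $t$ adjacent to all twins.
\end{proof}

\section{Randomized algorithm for colored circuits}\label{sec:rand}

In this section we prove Theorem~\ref{thm:colors}. For $k\le2$ the problem reduces to computing components of matroids, which takes polynomial time, so we assume $3\le k\le|E|$. Let $G$ be a normal presentation of $M$, and write $V=V(G)$. A set of elements is \emph{rainbow} if its elements are all colored and have distinct colors.

\subsection{Skeletons}

A set $U\subseteq V$ is \emph{conformal} if $G-U$ has a matching that covers $(R\cup K)\setminus U$.

\begin{definition}
Let $T\subseteq E$ with $|T|\ge3$. A \emph{$T$-tree} is a tree $H\subseteq G$ with leaf set $T$ in which every row has degree two. It is a \emph{$T$-skeleton} if $V(H)$ is conformal.
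\end{definition}

\begin{lemma}\label{lem:skeleton}
The set $T$ is contained in a circuit of $M$ if and only if $G$ has a $T$-skeleton. Given a $T$-skeleton, such a circuit can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $H$ be a $T$-skeleton, and let $N$ be a matching that witnesses that $V(H)$ is conformal. Let $B$ consist of the columns of $H$ and the columns covered by $N$. Then $K\subseteq B$. Fix $t\in T$, root $H$ at $t$, and match every row of $H$ to its only child. Together with $N$, this is a perfect matching between $B\setminus\{t\}$ and $R$. In particular $|B|=|R|+1$. By (N1), the set $B\setminus K$ is dependent, and it becomes independent when any $t\in T$ is removed. So every circuit inside $B\setminus K$ contains $T$. We can find one by removing elements greedily.

Conversely, let $Q\supseteq T$ be a circuit and fix $t\in T$. Extend $(Q\setminus\{t\})\cup K$ to a maximal matchable set $B_0$. Then $t\notin B_0$, and by (N2) there is a perfect matching $N$ between $B_0$ and $R$. Write $N(c)$ for the row matched to $c$. Define a digraph on $B=B_0\cup\{t\}$ that has an arc $cc'$ whenever $c'\in B_0\setminus\{c\}$ and $c$ is adjacent to $N(c')$.

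We claim that every $c\in T\setminus\{t\}$ is reachable from $t$. Since $B_0\setminus K$ is independent, $Q$ is the only circuit in $B\setminus K$. By (N1), there is therefore a perfect matching $N'$ between $B\setminus\{c\}$ and $R$. The only vertices covered by exactly one of $N$ and $N'$ are $t$ and $c$. So $N\mathbin{\triangle}N'$ contains an alternating path from $t$ to $c$, and its columns form a directed path.

Take a minimal out-tree rooted at $t$ that contains $T$, and replace each arc $cc'$ by the path $c,N(c'),c'$. This gives a tree $H\subseteq G$ whose rows have degree two. Its leaves lie in $T$ by minimality, and every vertex of $T$ is a leaf by (N3). Each edge of $N$ has both ends or neither end in $H$. The edges with neither end in $H$ show that $V(H)$ is conformal.
\end{proof}

Call a $T$-skeleton \emph{good} if $T$ is a rainbow set of size $k$. By Lemma~\ref{lem:skeleton}, it suffices to find a good skeleton.

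To recover a solution, we will also test spanning subgraphs of $G$ for good skeletons. For this reason, the test uses only (N3) and the existence of a matching that covers $R\cup K$. The latter can be checked in polynomial time. If it fails, then there is no skeleton, by the first paragraph of the proof above.

\subsection{Algorithm}

\noindent\emph{The matrix.}
All computations are in characteristic two. Take a variable $x_{uv}$ for each edge $uv$ of $G$ and a variable $d_e$ for each $e\in E$. Let $Z$ be the symmetric $V\times V$ matrix with $Z_{uv}=x_{uv}$ for edges $uv$, with $Z_{ee}=d_e$ for $e\in E$, and with all other entries zero. For a subgraph $H$, let $x^H$ be the product of its edge variables. For $U\subseteq V$, let $\Delta(U)$ be the principal minor of $Z$ on $V\setminus U$, where $\Delta(V)=1$.

In the expansion of $\Delta(U)$, a permutation and its inverse give equal terms. So only involutions remain, and
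\begin{equation}\label{eq:delta}
\Delta(U)=\sum_N\;(x^N)^2\prod_{e\in E\setminus(U\cup V(N))}d_e ,
\end{equation}
where $N$ ranges over the matchings of $G-U$ that cover $(R\cup K)\setminus U$. Hence $\Delta(U)\ne0$ if and only if $U$ is conformal. In particular, $\Delta(\emptyset)\neq0$, and $Z$ has a symmetric inverse $W$ over the field of rational functions.

\medskip\noindent\emph{Diagrams.}
Let $K_3\subseteq K$ be the set of columns of degree three. For each $c\in K_3$, put $p_1(c)=c$, and let $p_2(c)$ and $p_3(c)$ be two fixed distinct neighbors of $c$. We call $cp_2(c)$ and $cp_3(c)$ the \emph{special edges} of $c$, and we write $\gamma_c$ for the product of their variables.

\begin{definition}
A \emph{diagram} is a tree with leaves $1,\dots,k$ whose inner nodes have degree three. Every inner node has a \emph{type} in $K_3$, and its three half-edges are numbered $1,2,3$. Two diagrams are equal if some isomorphism preserves the leaves, the types, and the numbers.
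\end{definition}

Let $\mathbf t=(t_1,\dots,t_k)\in E^k$. We say that the half-edge at leaf $i$ \emph{sits at} $t_i$, and that half-edge number $j$ at a node of type $c$ sits at $p_j(c)$. The \emph{weight} of a diagram is a product with one factor $\gamma_c$ for each inner node of type $c$, and one factor $W_{uv}$ for each edge whose two halves sit at $u$ and $v$. Let $F(\mathbf t)$ be the sum of the weights of all diagrams.

\medskip\noindent\emph{Definition of the polynomial.}
Take a variable $z_{a,i}$ for each color $a$ and each $i\in[k]$. Define a vector $b_i$ indexed by $V$ by setting $b_i(e)=z_{\chi(e),i}$ for colored elements $e$, and $b_i(v)=0$ for all other vertices. Put
\[
\Phi=\Delta(\emptyset)\sum_{\mathbf t\in E^k}F(\mathbf t)\prod_{i=1}^k b_i(t_i).
\]
Lemma~\ref{lem:nonzero} will show that $\Phi$ is a polynomial.

\medskip\noindent\emph{The test.}
Let $\mathbb F$ be the smallest field of characteristic two with at least $6|V|$ elements. Give all variables independent uniformly random values in $\mathbb F$. Answer yes if both $\Delta(\emptyset)$ and $\Phi$ are non-zero at this point, and answer no otherwise.

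\begin{lemma}\label{lem:time}
At a point where $Z$ is invertible, $\Phi$ can be evaluated in time $2^kn^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Let $\emptyset\ne L\subseteq[k-1]$ and $w\in V$. Consider the diagrams whose leaves are the members of $L$ and one extra leaf, the root, whose half-edge sits at $w$. Sum their weights, multiplied by $\prod_{i\in L}b_i(t_i)$, over all such diagrams and all $(t_i)_{i\in L}\in E^L$. Call the result $g_L(w)$. Then
\[
g_{\{i\}}=Wb_i
\qquad\text{and}\qquad
\Phi=\Delta(\emptyset)\sum_{w\in V}b_k(w)\,g_{[k-1]}(w).
\]
If $|L|\ge2$, then the neighbor of the root is an inner node with two subtrees below it. Exactly one of them contains the leaf $\max L$. Therefore
\begin{equation}\label{eq:dp}
g_L(w)=\sum_{c\in K_3}\gamma_c\sum_{(j_0,j_1,j_2)}W_{w,p_{j_0}(c)}
\sum_{\substack{L'\subsetneq L\\ \max L\in L'}}g_{L'}\bigl(p_{j_1}(c)\bigr)\,g_{L\setminus L'}\bigl(p_{j_2}(c)\bigr),
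\end{equation}
where $(j_0,j_1,j_2)$ ranges over the six orderings of $1,2,3$.

We compute the vectors $g_L$ in order of increasing size $s=|L|$. Fix $s$, $m$, $c$, $j_1$, and $j_2$. Let $f(L')=g_{L'}(p_{j_1}(c))$ if $1\le|L'|<s$ and $\max L'=m$. Let $h(L'')=g_{L''}(p_{j_2}(c))$ if $1\le|L''|<s$ and $\max L''<m$. Set both functions to zero elsewhere. Lemma~\ref{lem:conv} then gives the innermost sum of \eqref{eq:dp} for all $L$ of size $s$ with maximum $m$. In total we apply that lemma $\Oh(k^2|V|)$ times.
\end{proof}

\subsection{Correctness}

The following identity is the core of the argument. We prove it in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $k\ge3$ and $\mathbf t\in E^k$. If two entries of $\mathbf t$ are equal, then $F(\mathbf t)=0$. Otherwise, with $T=\{t_1,\dots,t_k\}$,
\[
\Delta(\emptyset)\,F(\mathbf t)=\sum_{H\text{ a $T$-tree}}x^H\,\Delta(V(H)).
\]
\end{lemma}

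\begin{lemma}\label{lem:nonzero}
The function $\Phi$ is a polynomial of degree at most $2|V|$. It is non-zero if and only if $G$ has a good skeleton.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:key} and group the tuples $\mathbf t$ by their sets of entries. Since the permanent equals the determinant in characteristic two, we get
\[
\Phi=\sum_{T}\ \sum_{H\text{ a $T$-tree}}\det\bigl(z_{\chi(e),i}\bigr)_{e\in T,\,i\in[k]}\cdot x^H\,\Delta(V(H)),
\]
where $T$ ranges over the sets of $k$ colored elements. Each term has degree at most $k+|V|-1$. The determinant is non-zero exactly when $T$ is rainbow, and $\Delta(V(H))$ is non-zero exactly when $H$ is a skeleton. By \eqref{eq:delta}, in each monomial of the term of $H$, the edge variables with odd exponent are precisely those of $H$. Hence terms of different trees have no monomial in common, and they cannot cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
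If there is no good skeleton, then $\Phi=0$ and the test answers no. Otherwise $\Delta(\emptyset)\Phi$ is a non-zero polynomial of degree at most $3|V|$, and by Lemma~\ref{lem:sz} the test answers yes with probability at least $1/2$. We repeat each test below $\Oh(\log n)$ times, so that with probability at least $1/2$ all answers are correct.

If the answer for $G$ is no, report that there is no solution. Otherwise go through the edges of $G$, and delete an edge whenever the remaining graph still has a good skeleton. A good skeleton of a spanning subgraph is also a good skeleton of the larger graph. So, if all answers are correct, the final graph is edge-minimal among the graphs with a good skeleton. It consists of a good skeleton $H$, a matching, and isolated vertices, and $H$ is its only component with more than one edge.

Lemma~\ref{lem:skeleton} turns $H$ into a circuit with at least $k$ colors, which we verify before returning it. The running time follows from Lemmas~\ref{lem:normal} and~\ref{lem:time}.
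\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $\mathbf t$. Every diagram has $k-2$ inner nodes. We first remove the diagrams with a repeated type.

\begin{claim}\label{cl:repeat}
The weights of the diagrams in which two nodes have the same type sum to zero.
\end{claim}
\begin{proof}
We construct a weight-preserving involution without fixed points on these diagrams. Fix an order on $K_3$. Given a diagram, let $c$ be the first type that occurs $m\ge2$ times, and delete all nodes of type $c$. Call a component of the remaining forest \emph{pendant} if exactly one edge of the diagram joins it to a deleted node. The \emph{number} of a pendant component is the number of the half of this edge at the deleted node.

Contracting all components in the diagram gives a tree with at least $m$ vertices of degree three. This tree has at least $m+2\ge4$ leaves, and its leaves are the pendant components. So two pendant components have the same number. Every pendant component contains a leaf of the diagram, and we order these components by their smallest leaves. Let $P,P'$ be the lexicographically first pair with the same number $j$. They are attached to different nodes $\nu,\nu'$ of type $c$.

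Exchange them: attach $P$ to half-edge $j$ of $\nu'$, and attach $P'$ to half-edge $j$ of $\nu$. The result is a diagram. It has the same weight, since both half-edges sit at $p_j(c)$. The types, the pendant components, and their numbers have not changed, so repeating the operation restores the original diagram.

It remains to show that the new diagram is different. Take leaves $i$ in $P$ and $i'$ in $P'$. In the original diagram, take a leaf $\ell$ in the branch at $\nu$ that contains neither $P$ nor $\nu'$, and a leaf $\ell'$ in the branch at $\nu'$ that contains neither $P'$ nor $\nu$. Before the exchange, the path from $i$ to $\ell$ is disjoint from the path from $i'$ to $\ell'$. After the exchange, both paths contain $\nu$.
\end{proof}

Next we recall the classical expansion of a minor of an inverse matrix into disjoint paths.

\begin{claim}\label{cl:paths}
For all sequences $u_1,\dots,u_m$ and $v_1,\dots,v_m$ of vertices,
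\[
\Delta(\emptyset)\det\bigl(W_{u_iv_j}\bigr)_{i,j\in[m]}=\sum_{\rho}\sum_{\ps}x^{\ps}\Delta(V(\ps)).
\]
Here $\rho$ ranges over the permutations of $[m]$, and $\ps=(P_1,\dots,P_m)$ ranges over the systems of vertex-disjoint paths of $G$ in which $P_i$ joins $u_i$ to $v_{\rho(i)}$.
\end{claim}
\begin{proof}
If either sequence repeats a vertex, then both sides are zero. Otherwise let $I=\{u_1,\dots,u_m\}$ and $J=\{v_1,\dots,v_m\}$. By Jacobi's identity for complementary minors, the left side equals
\[
\det Z[V\setminus J,\,V\setminus I]=\sum_{\varphi}\ \prod_{v\in V\setminus J}Z_{v,\varphi(v)},
\]
where $\varphi$ ranges over the bijections from $V\setminus J$ to $V\setminus I$. The arcs $v\to\varphi(v)$ split uniquely into $m$ disjoint paths from $I$ to $J$ and a permutation of the remaining vertices. A vertex of $I\cap J$ forms a one-vertex path. If we fix the paths $\ps$ and sum over the permutation, we obtain $x^{\ps}\Delta(V(\ps))$.
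\end{proof}

\noindent\emph{Pairings and selections.}
Fix $S\subseteq K_3$ with $|S|=k-2$. Take the node set $[k]\cup S$, with one half-edge at each $i\in[k]$ and three numbered half-edges at each $c\in S$. These $4k-6$ half-edges sit at vertices of $G$ as before.

A \emph{pairing} $\pi$ is a partition of the half-edges into pairs. We view it as a multigraph with $2k-2$ nodes and $2k-3$ edges. The diagrams whose set of types is $S$ are exactly the pairings that are trees. Let $W^\pi$ be the product of the entries of $W$ that belong to the edges of $\pi$.

A \emph{selection} $\sigma$ chooses one half-edge at every node other than the leaf $1$. It thus chooses $2k-3$ half-edges, which is half of them. We say that $\sigma$ \emph{fits} $\pi$ if every pair of $\pi$ contains exactly one chosen half-edge.

\begin{claim}\label{cl:parity}
The number of selections that fit $\pi$ is odd if and only if $\pi$ is a tree.
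\end{claim}
\begin{proof}
Direct each edge away from its chosen half. The fitting selections then correspond to the orientations of $\pi$ in which leaf $1$ has out-degree zero and all other nodes have out-degree one. Here a loop has two orientations. A tree has exactly one such orientation.

If $\pi$ is not a tree, then it is disconnected, by its number of edges. Suppose that some selection fits $\pi$, and take a component that does not contain leaf $1$. This component has as many edges as nodes, so it has exactly one cycle. Its other edges must point towards the cycle, and the cycle can be directed in two ways. The components are oriented independently, so the total number of orientations is even.
\end{proof}

A \emph{realization} of $\pi$ is a system $\ps$ of vertex-disjoint paths of $G$, one for each pair of $\pi$, in which each path joins the vertices where the two half-edges of its pair sit. Put
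\[
\Lambda(\pi)=\sum_{\ps\text{ realizes }\pi}x^{\ps}\Delta(V(\ps)).
\]
For a selection $\sigma$, apply Claim~\ref{cl:paths} to the vertices of the chosen half-edges and the vertices of the other half-edges. This gives
\[
\Delta(\emptyset)\sum_{\pi:\ \sigma\text{ fits }\pi}W^\pi=\sum_{\pi:\ \sigma\text{ fits }\pi}\Lambda(\pi).
\]
Sum this equation over all $\sigma$. By Claim~\ref{cl:parity}, only the trees remain on both sides. Then multiply by $\prod_{c\in S}\gamma_c$ and sum over all $S$. By Claim~\ref{cl:repeat}, we obtain
\begin{equation}\label{eq:triples}
\Delta(\emptyset)\,F(\mathbf t)=\sum_{(S,\pi,\ps)}\Bigl(\prod_{c\in S}\gamma_c\Bigr)\,x^{\ps}\,\Delta(V(\ps)),
\end{equation}
where $\pi$ is a pairing for $S$ that is a tree, and $\ps$ is a realization of $\pi$.

\medskip\noindent\emph{From realizations to trees.}
Let $(S,\pi,\ps)$ be a triple in \eqref{eq:triples}. Let $H$ be the union of the paths of $\ps$ and the special edges of all $c\in S$. Since $\pi$ has no loops, the vertices $p_1(c),p_2(c),p_3(c)$ lie on three different paths for each $c\in S$, and the special edges of $c$ connect these three paths. Since $\pi$ is connected, so is $H$. The graph $H$ consists of $2k-3$ disjoint paths and $2k-4$ further edges, so it is a tree.

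For a vertex $w$ of $H$, let $h(w)$ be the number of half-edges that sit at $w$. The paths are disjoint, so all these half-edges belong to the path through $w$, and $w$ has degree $2-h(w)$ on this path. We now determine the degrees in $H$.
\begin{itemize}
\item If $w$ is a row, then it is incident with exactly $h(w)$ of the added edges. Its degree is two.
\item If $w\in S$, then $h(w)=1$ and two added edges are incident with $w$. Its degree is three.
\item If $w=t_i$, then $h(w)=1$. Indeed, otherwise two leaves would be adjacent in $\pi$, which is impossible in a tree with $k\ge3$ leaves. Its degree is one.
\item Every other column of $H$ has $h(w)=0$ and degree two.
\end{itemize}
In particular, if $\mathbf t$ has two equal entries, then there is no triple, and $F(\mathbf t)=0$. Otherwise $H$ is a $T$-tree, and the term of the triple equals $x^H\Delta(V(H))$.

Finally, let $H$ be any $T$-tree. We show that it arises from exactly one triple. By (N3), its vertices of degree greater than two lie in $K_3$, and $H$ contains all three edges at each of them. There are $k-2$ such vertices, and $S$ must be their set. The system $\ps$ must then be the forest obtained from $H$ by deleting the special edges of all $c\in S$.

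In this forest every vertex $w$ has degree $2-h(w)$. Hence each component is a path, and exactly two half-edges sit on it, at its ends. This determines $\pi$. Since $H$ is connected, $\pi$ is connected and is therefore a tree. So the triples in \eqref{eq:triples} correspond bijectively to the $T$-trees, which proves Lemma~\ref{lem:key}. \qed

\section{Deterministic algorithm for three elements}\label{sec:det}

For three elements, a skeleton has a single branch vertex. Once this vertex is fixed, no cancellation is needed. We keep the notation of Section~\ref{sec:rand}.

\begin{lemma}\label{lem:three}
Let $T\subseteq E$ with $|T|=3$, let $c\in K_3$, and put $I=\{p_1(c),p_2(c),p_3(c)\}$. There is a $T$-skeleton in which $c$ has degree three if and only if there is a bijection $\varphi\colon V\setminus T\to V\setminus I$ such that $Z_{v,\varphi(v)}\ne0$ for all $v$.
\end{lemma}
\begin{proof}
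Take such a skeleton $H$, and a matching $N$ that witnesses that $V(H)$ is conformal. Deleting the special edges of $c$ from $H$ leaves three disjoint paths from $I$ to $T$. Let $\varphi$ move one step along these paths, exchange the two ends of each edge of $N$, and fix all other vertices. The fixed vertices belong to $E$, so their diagonal entries are non-zero.

Conversely, a bijection $\varphi$ as in the statement splits into three disjoint paths of $G$ from $I$ to $T$ and a permutation of the other vertices. The paths and the special edges of $c$ form a $T$-tree $H$ with branch vertex $c$. The fixed points of the permutation belong to $E$. Its other cycles follow edges of the bipartite graph $G$, so they have even length. Taking every second edge of these cycles gives a matching of $G-V(H)$ that covers $(R\cup K)\setminus V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
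Compute a normal presentation by Lemma~\ref{lem:normal}. Every $T$-skeleton has exactly one vertex of degree three, and this vertex is in $K_3$. For each $c\in K_3$, the condition of Lemma~\ref{lem:three} is a bipartite perfect matching problem. If one of these problems has a solution, we obtain a $T$-skeleton, and Lemma~\ref{lem:skeleton} gives a circuit containing $T$. Otherwise, the same lemma shows that there is no such circuit.
\end{proof}

\section{Conclusion}\label{sec:concl}

The main remaining question is the three-elements problem for arbitrary matrices~\cite{GGW}, and more generally \SC{} for fixed $k$. Our method does not reach it. Lemma~\ref{lem:skeleton} relies on the fact that independence is decided by matchings, and this fails when the terms of a determinant can cancel.

We also do not know whether Theorem~\ref{thm:main} can be derandomized, or whether it still holds when the gammoid is given only by an independence oracle.

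Finally, the problem of finding a cycle through $k$ terminals has a polynomial compression~\cite{Wahlstrom}. Our polynomial also sums over the positions of the branch vertices, so that argument does not apply directly. Does \SC{} on gammoids have a polynomial compression?

\end{document}
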